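\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{assI}{Assumption I}
\newtheorem*{problem}{Support Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
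\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\AJ}{AJ}

\title{Support problem for $l$-adic representations with arbitrary image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the support problem for all $l$-adic representations of the absolute Galois group of a number field in which no Frobenius eigenvalue is a root of unity. No condition is put on the image, semisimplicity is not required, and one prime $l$ suffices. The classes whose reductions have orders dividing those of a given class $P$ are, after multiplication by an explicit power of $l$, exactly the homomorphic images of a single class, the hull of $P$. For pure and for semisimple representations the hull is a multiple of $P$. For mixed representations it can be larger. The applications concern Mordell--Weil modules and Abel--Jacobi classes of cycles on arbitrary smooth projective varieties.
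\end{abstract}

\maketitle

\section{Introduction}

Erd\H os asked whether two positive integers $x$ and $y$ must coincide if $x^k-1$ and $y^k-1$ have the same prime divisors for all $k\ge1$. Corrales-Rodrig\'a\~nez and Schoof \cite{C-RS} showed that they must, and proved analogues for number fields and elliptic curves. Banaszak, Gajda and Kraso\'n \cite{BGK} then carried the question over to Galois cohomology.

Let $F$ be a number field, $S$ a finite set of primes containing those above $l$, and $G_S$ the Galois group of the maximal extension of $F$ unramified outside $S$. Let $T$ be a free $\Z_l$-module of finite rank $d$ with a continuous action of $G_S$, and put $V=T\otimes\Q_l$. For $v\notin S$ there is a reduction map
\[
r_v\colon H^1(T):=H^1(G_S;T)\longrightarrow H^1(g_v;T),
\]
where $g_v$ is the absolute Galois group of the residue field. Its target is finite under the standing hypothesis of \cite{BGK}, which reads as follows.

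\begin{assI}
For $v\notin S$, no eigenvalue of the Frobenius element $\Fr_v$ on $V$ is a root of unity.
\end{assI}

We allow the two classes that are compared to lie in different representations $T$ and $T'$.

\begin{problem}
Let $P\in H^1(T)$ and $Q\in H^1(T')$. Say that $P$ \emph{dominates} $Q$ if for every integer $m$ the implication
\begin{equation}\label{imp}
m\,r_v(P)=0\quad\Longrightarrow\quad m\,r_v(Q)=0
\end{equation}
holds for almost all $v$. Which classes $Q$ are dominated by $P$?
\end{problem}

The main theorem of \cite{BGK} treats two nontorsion elements of a Mordell--Weil module over the ring of integers $\cO_E$ of a number field. It gives a relation $aP+fQ=0$ with nonzero $a\in\Z$ and $f\in\cO_E$. It requires \eqref{imp} for infinitely many $l$, together with a list of conditions on the image of the residual representation, called Assumption~II there.

The case of abelian varieties is now well understood. Khare and Prasad \cite{KP} treated simple ones and Larsen \cite{L} all of them. One prime $l$ is enough, and tori can be included, by Larsen--Schoof \cite{LS}, Wittenberg \cite{W} and Perucca \cite{Pe1}. The integer in the relation is studied in \cite{LS,Pe1,DP}. For more general representations, Bara\'nczuk \cite{B} obtained a linear relation in the axiomatic setting of \cite{BGK2}. He assumes semisimplicity, an analogue of Faltings' theorem on endomorphisms, finiteness of the first cohomology of the image, and an open group of homotheties in the image. The first two of these are open conjectures for the cohomology of a general variety. An example of Jossen, reported in \cite{Pe3}, shows that Larsen's statement fails for non-split semi-abelian varieties.

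\subsection*{Main results}
We answer the Support Problem under Assumption~I alone, by a necessary and sufficient condition. Let $n=n_P$ be the least of the orders $\ord r_v(P)$, $v\notin S$. It is a power of $l$.

\begin{thmA}[Th.~\ref{main}]
Let $T$ satisfy Assumption~I and let $P\in H^1(T)$. There are a representation $\widetilde T$ of rank less than $\binom{2d}{d}$ and a class $\widetilde P\in H^1(\widetilde T)$ with the following property. If $T'$ satisfies Assumption~I and $Q\in H^1(T')$, then $P$ dominates $Q$ if and only if
\[
nQ=\varphi(\widetilde P)\qquad\text{for some }\varphi\in\Hom_{G_S}(\widetilde T,T').
\]
In that case $\varphi$ is unique, and \eqref{imp} holds for all $m$ and all $v\notin S$.
\end{thmA}

We call $(\widetilde T,\widetilde P)$ the \emph{hull} of $P$. It is dual to a lattice of polynomial functions of at most linear growth on a variety attached to $P$ (Definition~\ref{hull}). To describe it in the main cases, let $V_P$ be the smallest subrepresentation of $V$ such that $P$ vanishes in $H^1(V/V_P)$, and put $T_P=T\cap V_P$. Call $V$ \emph{unmixed} if it is a direct sum of representations each of which is irreducible or pure of nonzero weight.

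\begin{thmB}[Th.~\ref{linear}]
Let $T$ and $T'$ satisfy Assumption~I, and let $V$ be unmixed. Then $nP$ lies in $H^1(T_P)$, and $P$ dominates $Q$ if and only if
\[
nQ=\varphi(nP)\qquad\text{for some }\varphi\in\Hom_{G_S}(T_P,T').
\]
If $V'$ is also unmixed, it suffices to know \eqref{imp} for the single integer $m=n$.
\end{thmB}

Theorem~B contains the main theorem of \cite{BGK}, with one prime $l$ and with $m=1$ only (Remark~\ref{recover}). For semisimple representations even Assumption~I can be dropped.

\begin{thmC}[Th.~\ref{semisimple}]
Let $V$ and $V'$ be semisimple. Suppose that for almost all $v$ the order of $r_v(P)$ is finite and divisible by the order of $r_v(Q)$. Then $Q=\varphi(P)$ in $H^1(V')$ for some $\varphi\in\Hom_{G_S}(V,V')$.
\end{thmC}

Neither semisimplicity nor the finiteness of the orders can be removed from Theorem~C (Remark~\ref{sharp}). Theorem~B fails for mixed representations, already for extensions of powers of $\Z_l(1)$ by powers of $\Z_l(2)$ over $\Q$ (Proposition~\ref{counter}). So the hull is needed in Theorem~A.

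In geometry we obtain the following unconditional answer to the question of Erd\H os in its original form. Put $\Supp(P)=\{v\notin S: r_v(P)=0\}$.

\begin{thmD}[Cor.~\ref{cycles}]
Let $T=H^i_{et}(\overline Y;\Z_l(j))/\mathrm{tors}$ and $T'=H^{i'}_{et}(\overline{Y'};\Z_l(j'))/\mathrm{tors}$, where $Y$ and $Y'$ are smooth projective varieties over $F$ with good reduction outside $S$, and $i\ne2j$, $i'\ne2j'$. Then Theorem~B applies to all $P$ and $Q$. If $V_P=V$ and $V'_Q=V'$, then $\Supp(P)$ and $\Supp(Q)$ agree up to density zero if and only if some isomorphism $T\cong T'$ of Galois modules takes $P$ to $Q$.
\end{thmD}

For algebraic cycles this is a statement about Abel--Jacobi classes. We do not claim a relation in the Chow group.

In the proofs, a cocycle representing $P$ defines an affine action of $G_S$ on $V$, and $r_v(P)$ is read off from the fixed point of $\Fr_v$. For abelian varieties this point of view is due to Pink \cite{Pi}; see also Jones--Rouse \cite{JoR}. The possible reductions of a point were determined in \cite{Pi,Pe2} by means of Kummer theory and homotheties, neither of which is available here. We show instead that the fixed points always fill out one orbit of the unipotent radical of the affine monodromy group (Proposition~\ref{orbit}). In the pure case we also use Deligne's observation that the Zariski closure of the image contains the homotheties; see \cite{Se3}.

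\subsection*{Notation}
\begin{itemize}
\item $l$ is any prime number, and the absolute value on $\Q_l$ has $|l|=1/l$.
\item $T,T'$ are representations as above, $V,V'$ are their tensor products with $\Q_l$, and $A=V/T$.
\item $H^1(T)$ is the group written $H^1_{f,S}(G_F;T)$ in \cite{BGK}. All cocycles are continuous.
\item $|x|$ is the norm on $V$ with unit ball $T$, and $\|x\|=\max(1,|x|)$. Thus $\|x\|$ is the order of the image of $x$ in $A$. The same symbols are used for $V'$.
\item $\Fr_v$ is an arithmetic Frobenius element at some prime above $v$.
\item ``Almost all $v$'' means all $v$ outside a set of Dirichlet density zero.
\item A polynomial map on a subset of $V$ is the restriction of a polynomial map on $V$ with coefficients in $\Q_l$.
\end{itemize}

\section{Reductions and fixed points}

Fix a cocycle $c\colon G_S\to T$ representing $P$. The formula
\[
\sigma*x=\sigma x+c(\sigma)
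\]
defines an action of $G_S$ on $V$ by affine maps, and $\|\sigma*x\|=\|x\|$. Changing $c$ by a coboundary conjugates the action by a translation by an element of $T$. In the same way a cocycle $c'$ representing $Q$ gives an affine action on $V'$. Fixed points, and equivariance of polynomial maps, always refer to these affine actions.

\begin{lemma}\label{fix}
Let $v\notin S$ and $m\ge1$. Then $m\,r_v(P)=0$ if and only if $\Fr_v$ has a fixed point in $m^{-1}T$.
\end{lemma}

\begin{proof}
We have $H^1(g_v;T)=T/(1-\Fr_v)T$, and $r_v(P)$ is the class of $c(\Fr_v)$. The equation $m\,c(\Fr_v)=(1-\Fr_v)t$ says that $t/m$ is fixed.
\end{proof}

\begin{definition}
An element $\sigma\in G_S$ is \emph{regular} on $V$ if none of its eigenvalues is a root of unity. It then has the unique fixed point $x_\sigma=(1-\sigma)^{-1}c(\sigma)$. We put
\[
X_P=\{x_\sigma:\ \sigma\text{ regular on }V\}\subset V.
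\]
\end{definition}

We have $x_{\sigma^k}=x_\sigma$ for $k\ge1$ and $x_{\tau\sigma\tau^{-1}}=\tau*x_\sigma$. In particular $X_P$ is stable under $G_S$. If $\Fr_v$ is regular, we write $x_v$ for its fixed point, and Lemma~\ref{fix} gives
\begin{equation}\label{order}
\ord r_v(P)=\|x_v\|.
\end{equation}
More precisely, $r_v(P)$ corresponds to $x_v\bmod T$ under the isomorphism $H^1(g_v;T)\cong H^0(g_v;A)$ given by $(1-\Fr_v)^{-1}$.

For the rest of this section we assume only that some element is regular on $V$.

\begin{lemma}\label{cheb}
Let $\Omega$ be a neighbourhood of a point $x\in X_P$, and let $F'/F$ be finite. There is a set of primes $v$ of positive density, split completely in $F'$, such that a suitable choice of $\Fr_v$ is regular and has $x_v\in\Omega$.
\end{lemma}

\begin{proof}
We may take $F'/F$ Galois. Only finitely many roots of unity have degree at most $d$ over $\Q_l$, so regularity is an open condition. Hence the regular $\tau\in G_{F'}$ with $x_\tau$ in the interior of $\Omega$ form an open subset of the absolute Galois group $G_F$. If $x=x_\sigma$, this subset contains a power of a lift of $\sigma$. It therefore contains a coset of an open normal subgroup, and the Chebotarev density theorem applies.
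\end{proof}

The function $\|\cdot\|$ is locally constant. So under Assumption~I we get
\begin{equation}\label{nP}
n_P=\min_{x\in X_P}\|x\|.
\end{equation}

\begin{lemma}\label{carrier}
Let $V_P$ be the span of the differences of points of $X_P$. It is a subrepresentation of $V$. For any subrepresentation $U$, the class $P$ vanishes in $H^1(V/U)$ if and only if $V_P\subset U$. A coset of $U$ that is stable under the affine action contains $X_P$.
\end{lemma}

\begin{proof}
The first claim holds because $X_P$ is stable. The class $P$ vanishes in $H^1(V/U)$ exactly when some coset of $U$ is stable. A regular $\sigma$ has a fixed point in any such coset, since $1-\sigma$ is invertible on $U$. So the coset contains $X_P$, and $V_P\subset U$. Conversely, if $V_P\subset U$, then the coset of $U$ containing $X_P$ is stable.
\end{proof}

Thus $V_P$ is the subrepresentation named in the Introduction. A regular element has no invariants on $T/T_P$, so $H^1(T_P)\to H^1(T)$ is injective. We regard it as an inclusion.

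\section{Classes of $l$-adic representations}

\begin{definition}
The representation $V$ is \emph{pure of weight} $w\in\Z$ if, for $v\notin S$, the eigenvalues of $\Fr_v$ are algebraic numbers all of whose complex absolute values equal $N(v)^{-w/2}$. It is \emph{unmixed} if it is a direct sum of subrepresentations each of which is irreducible or pure of nonzero weight.
\end{definition}

Semisimple representations are unmixed, and so is a direct sum of unmixed representations. A pure representation of nonzero weight is unmixed and satisfies Assumption~I, whether or not it is semisimple.

\begin{example}\label{geom}
Let $Y$ be smooth and projective over $F$, with good reduction outside $S$. By Deligne \cite{D}, $H^i_{et}(\overline Y;\Q_l(j))$ is pure of weight $i-2j$.
\end{example}

\begin{example}\label{assII}
Let $T$ satisfy Assumption~II of \cite{BGK} at the prime $l$. Then $l$ splits completely in $E$, and $T=\bigoplus_\lambda T_\lambda$, where $\lambda$ runs over the primes of $E$ above $l$. The modules $T_\lambda/l$ are irreducible and pairwise non-isomorphic, and they have only scalar endomorphisms. This follows from conditions (1)(i), (ii), (v) of that assumption when $T_\lambda$ has rank greater than one, and from condition (2)(ii) in rank one. Hence $V$ is the sum of the irreducible representations $V_\lambda$. Since $\End_{G_S}(T)/l$ embeds in $\End_{G_S}(T/l)=\cO_E/l$, Nakayama's lemma gives $\End_{G_S}(T)=\cO_E\otimes\Z_l$.
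\end{example}

\begin{example}\label{quad}
Here is a family of mixed representations. Let $F=\Q$, $S=\{2,3,l\}$, and let $\chi$ be the cyclotomic character. The Kummer cocycles of $2$ and $3$ define a class $K\in H^1(\Z_l(1)^2)$ and an affine action on $\Q_l^2$. Let $q=(q_1,\dots,q_s)$ be a tuple of binary quadratic forms over $\Z$. Let $G_S$ act on $\Z_l^2\times\Z_l^s$ by
\[
\sigma*(x,u)=\bigl(\sigma*x,\ q(\sigma*x)+\chi(\sigma)^2(u-q(x))\bigr).
\]
The terms of degree two in $x$ cancel, so this action is affine. Its linear part is a representation $T_q$, which is an extension of $\Z_l(1)^2$ by $\Z_l(2)^s$ and satisfies Assumption~I. Its translation part is a cocycle, with class $P_q\in H^1(T_q)$. The map $\theta_q(x)=(x,q(x))$ is equivariant. Hence $X_{P_q}=\theta_q(X_K)$, and
\begin{equation}\label{quadorder}
\ord r_v(P_q)=\|\theta_q(x_v)\|,
\end{equation}
where $x_v\in X_K$ is the fixed point of $\Fr_v$.
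\end{example}

\section{Key propositions}

In this section we assume that some element of $G_S$ is regular on $V$. We view the affine group $\Aff(V)$ as a subgroup of $\GL(V\oplus\Q_l)$ acting on $V\times\{1\}$. Let $\Gamma$ be the image of $G_S$ in $\Aff(V)$. Let $G$ be its Zariski closure, $G^\circ$ the identity component, and $N$ the unipotent radical.

We use the following standard facts about linear algebraic groups in characteristic zero; see \cite{Bo}, \cite[Ch.~VIII]{H} and \cite[III, \S2.1]{Se1}.
\begin{itemize}
\item[(a)] $G^\circ=N\rtimes M$ for a connected reductive subgroup $M$ defined over $\Q_l$. Representations of reductive groups, connected or not, are semisimple.
\item[(b)] Over $\overline{\Q}_l$, the maximal tori of a connected group are conjugate, and every semisimple element lies in one of them. A surjective homomorphism maps maximal tori onto maximal tori, and the unipotent radical onto the unipotent radical.
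\item[(c)] For a unipotent group the exponential map is an isomorphism of varieties, and the orbits on an affine variety are closed. Its first Galois cohomology set is trivial. Hence the rational points of the orbit of a rational point form one orbit under the rational points of the group.
\end{itemize}
By (a), every reductive subgroup of $\Aff(V)$ fixes a point of $V$: take a stable complement to $V$ in $V\oplus\Q_l$.

\begin{proposition}\label{orbit}
Let $x_0\in V$ be fixed by $M$, and let $\cX_P$ be the orbit of $x_0$ under $N$, a closed subvariety of $V$. Then
\[
X_P=\cX_P(\Q_l)=N(\Q_l)*x_0 .
\]
\end{proposition}

\begin{proof}
The second equality is (c). Note that $\cX_P$ is also the orbit of $x_0$ under $G^\circ$.

Let $\sigma$ be regular, with image $\gamma\in\Gamma$. After replacing $\sigma$ by a power we may assume that $\gamma\in G^\circ$. The semisimple part $\gamma_s$ lies in $G^\circ$ and fixes $x_\sigma$. This is its only fixed point over $\overline{\Q}_l$, because $1$ is not an eigenvalue of its linear part. A maximal torus of $M$ is maximal in $G^\circ$, so by (b) we have $\gamma_s\in gMg^{-1}$ for some $g\in G^\circ(\overline{\Q}_l)$. Then $\gamma_s$ fixes $g*x_0$, and so $x_\sigma=g*x_0$. This proves that $X_P\subset\cX_P(\Q_l)$.

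It remains to show that the nonempty set $X_P$ is stable under each $u\in N(\Q_l)$. The compact group $\Gamma$ is an $l$-adic Lie group \cite[Part II, Ch.~V]{Se2}. Its Lie algebra is a subspace of $\End(V\oplus\Q_l)$ that is stable under conjugation by $\Gamma$, hence under conjugation by $G$. So the compact groups $\Gamma$ and $u\Gamma u^{-1}$ have the same Lie algebra. Their intersection is therefore open, and of finite index, in both. Let $\sigma$ be regular with image $\gamma$. For some $k\ge1$ the element $u\gamma^ku^{-1}$ is the image of some $\tau\in G_S$. Then $\tau$ is regular, and $x_\tau=u*x_\sigma$.
\end{proof}

Together with Lemma~\ref{cheb}, this determines all the reductions of $P$.

\begin{corollary}
Under Assumption~I, the reductions of $P$ at all primes of $\overline F$ not above $S$, viewed in $A$, form exactly the image of $\cX_P(\Q_l)$. Each of them occurs above a set of primes $v$ of positive density. \qed
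\end{corollary}

\begin{proposition}\label{flat}
If $V$ is unmixed, then $X_P$ is a coset of $V_P$.
\end{proposition}

\begin{proof}
Write $V=V_1\oplus V_2$, where $V_1=\bigoplus W_i$ with $W_i$ pure of weight $w_i\ne0$, and $V_2$ is semisimple. The linear action of $N$ on $V_2$ is trivial, since $N$ is normal and unipotent. Move the origin to $x_0$, so that $M\subset\GL(V)$.

Let $H$ be the image of $G^\circ$ in $\GL(V_1)$. Let $\mu(t)$ act on $W_i$ as $t^{w_i}$. We claim that $\mu(\mathbb G_m)\subset H$. Diagonalize the semisimple part $s$ of some $\Fr_v$ on each $W_i$, with eigenvalues $\alpha_j$ of weights $w(j)$. A relation $\prod\alpha_j^{a_j}=1$ forces $\sum a_jw(j)=0$, by taking absolute values. So every character of the diagonal torus that kills $s$ also kills $\mu(\mathbb G_m)$. Hence $\mu(\mathbb G_m)$ lies in the Zariski closure of the group generated by $s$. Being connected, it lies in $H$.

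The torus $\mu(\mathbb G_m)$ is central in $H$. It is thus contained in every maximal torus of $H$, and so in the image of $M$. A surjection of reductive Lie algebras maps centre onto centre. We therefore find an element $z$ of the centre of $\Lie M$ which acts on each $W_i$ as $w_i$. It is semisimple, and $\ker z\subset V_2$.

Write the elements of $\Lie N$ as pairs $(a,b)$, standing for $x\mapsto ax+b$. Each $a$ preserves every $W_i$ and kills $V_2$, so it commutes with $z$. Hence
\[
[(z,0),(a,b)]=(0,zb)\in\Lie N.
\]
Write $b=b_0+b_1$ with $b_0\in\ker z$ and $b_1\in zV$. The projector onto $zV$ is a polynomial in $z$ without constant term, so $(0,b_1)\in\Lie N$. For any $(a',b')\in\Lie N$ we have $a'b_0=0$, and therefore
\[
(0,a'b)=[(a',b'),(0,b_1)]\in\Lie N .
\]
Thus the space $B=\{b:(a,b)\in\Lie N\}$ is stable under all the operators $a'$. It follows that
\[
\exp(a,b)*0=\sum_{k\ge1}a^{k-1}b/k!\in B,
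\]
so that $\cX_P\subset B$. But $B$ is the tangent space to $\cX_P$ at the origin, and $\cX_P$ is closed. Hence $\cX_P=B$, and $B=V_P$ by the definition of $V_P$.
\end{proof}

We now compare two classes. Regard $(P,Q)$ as an element of $H^1(T\oplus T')$.

\begin{proposition}\label{dich}
Suppose that some element is regular on $V\oplus V'$. Then the projection $X_{(P,Q)}\to X_P$ is surjective, and one of the following holds:
\begin{enumerate}
\item all its fibres are unbounded;
\item $X_{(P,Q)}$ is the graph of an equivariant polynomial map $f\colon X_P\to V'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N'$ be the unipotent radical attached to $(P,Q)$, and take $(x,y)\in X_{(P,Q)}$. Then $x\in X_P$. By (b) and (c), $N'(\Q_l)$ maps onto $N(\Q_l)$. Proposition~\ref{orbit} now shows that $X_{(P,Q)}$ and $X_P$ are the orbits of $(x,y)$ and $x$ under $N'(\Q_l)$. This gives the surjectivity.

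Let $N'_x$ be the stabilizer of $x$. Suppose that it does not fix $y$. Then for some $\xi\in\Lie N'_x$ the polynomial map $t\mapsto\exp(t\xi)*y$ is nonconstant, and so it is unbounded on $\Q_l$. The fibre over $x$ is then unbounded. The other fibres are its images under invertible affine maps, so (1) holds.

If $N'_x$ fixes $y$, the orbit map of $y$ factors through a morphism $f\colon\cX_P\cong N'/N'_x\to V'$ defined over $\Q_l$. It is given by polynomials, since $\cX_P$ is closed in $V$. Its graph on $X_P$ is $X_{(P,Q)}$. This set is stable under $G_S$, so $f$ is equivariant.
\end{proof}

For the rest of the section let $T$ satisfy Assumption~I. Put $n=n_P$. By \eqref{nP} we can choose $o\in X_P$ with $\|o\|=n$.

\begin{definition}\label{hull}
Let $L$ be the $\Z_l$-module of polynomial functions $h\colon X_P\to\Q_l$ such that
\[
|h(x)|\le\|x\|\qquad\text{for all }x\in X_P,
\]
and let $L_0$ be the submodule of constant functions in $L$. Let $G_S$ act by $(\sigma h)(x)=h(\sigma^{-1}*x)$. Put
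\[
\widetilde T=\Hom(L/L_0,\Z_l),\qquad \widetilde V=\Hom(L/L_0,\Q_l).
\]
Define $e\colon X_P\to\widetilde V$ by $e(x)(h)=h(x)-h(o)$, and put $\tilde c(\sigma)=n\,e(\sigma*o)$. By the next proposition $\tilde c$ is a cocycle. Its class $\widetilde P$, together with $\widetilde T$, is the \emph{hull} of $P$.
\end{definition}

\begin{proposition}\label{hullprop}
\leavevmode
\begin{enumerate}
\item $\widetilde T$ is a continuous representation, free of rank less than $\binom{2d}{d}$. The map $\tilde c$ is a cocycle with values in $\widetilde T$, and its class does not depend on $o$.
\item If $f\colon X_P\to V'$ is an equivariant polynomial map with $\|f(x)\|\le\|x\|$ for all $x$, then $nQ=\varphi(\widetilde P)$ for some $\varphi\in\Hom_{G_S}(\widetilde T,T')$.
\item $\ord r_v(\widetilde P)=\ord r_v(P)/n$ for all $v\notin S$.
\item If $T'$ satisfies Assumption~I, then the map $\Hom_{G_S}(\widetilde T,T')\to H^1(T')$, $\varphi\mapsto\varphi(\widetilde P)$, is injective.
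\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathfrak m$ be a linear complement in $\Lie N$ to the Lie algebra of the stabilizer of $o$. Then $\dim\mathfrak m=\dim\cX_P\le d$. The map $\pi\colon\mathfrak m\to\cX_P$, $\pi(\xi)=\exp(\xi)*o$, has bijective differential at $0$, so it is dominant. It has degree at most $d$, because $\xi^{d+1}=0$. For $h\in L$ we thus have
\[
|h(\pi(\xi))|\le C\max(1,|\xi|)^d
\]
with a constant $C$. Restricting to a line on which the leading form of $h\circ\pi$ does not vanish, we see that $\deg(h\circ\pi)\le d$. Since $h\circ\pi$ determines $h$, the span of $L$ has dimension at most $\binom{2d}{d}$.

Evaluation at finitely many points embeds this span in some $\Q_l^r$, and the image of $L$ is bounded. So $L$ is finitely generated. The quotient $L/L_0$ is torsion free and has smaller rank. The action on it is continuous, because $L$ comes from polynomials of bounded degree.

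From the definitions, and since $\|o\|\le\|x\|$, we get
\[
e(\sigma*x)=\sigma e(x)+e(\sigma*o),\qquad |e(x)|\le\|x\| .
\]
Therefore $\tilde c$ is a cocycle with values in $\widetilde T$. Moreover the map $ne$ is equivariant for the affine action defined by $\tilde c$, and
\begin{equation}\label{ne}
\|n\,e(x)\|\le\|x\|/n .
\end{equation}
Another choice of $o$ changes $ne$ by an element of $\widetilde T$, and so it changes $\tilde c$ by a coboundary.

(2) For $\lambda\in\Hom(T',\Z_l)$ the function $\lambda\circ f$ belongs to $L$. As $f$ is equivariant, $\sigma(\lambda\circ f)-(\sigma\lambda)\circ f$ is constant. So $\lambda\mapsto\lambda\circ f$ is a map of Galois modules $\Hom(T',\Z_l)\to L/L_0$. Its transpose $\varphi\colon\widetilde T\to T'$ satisfies $\varphi(e(x))=f(x)-f(o)$. Hence
\[
\varphi(\tilde c(\sigma))=n\bigl(\sigma*f(o)-f(o)\bigr)=n\,c'(\sigma)+(\sigma-1)\,nf(o).
\]
Since $nf(o)\in T'$, this gives $\varphi(\widetilde P)=nQ$.

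(3) The point $ne(x_v)$ is fixed by $\Fr_v$. By Lemma~\ref{fix}, \eqref{order} and \eqref{ne}, the order of $r_v(\widetilde P)$ divides $\ord r_v(P)/n$. On the other hand, (2) applied to the inclusion $X_P\subset V$ shows that $nP$ is an image of $\widetilde P$. As $\ord r_v(nP)=\ord r_v(P)/n$, the reverse divisibility follows.

(4) Suppose that $\varphi(\tilde c(\sigma))=(\sigma-1)y$ for some $y\in T'$ and all $\sigma$. The map $g(x)=\varphi(ne(x))+y$ satisfies $g(\sigma*x)=\sigma g(x)$. So $g(x_v)$ is invariant under $\Fr_v$, and it vanishes by Assumption~I for $T'$. By Lemma~\ref{cheb} the points $x_v$, for all $v$ and all choices of $\Fr_v$, are dense in $X_P$. Thus $g=0$. Taking $x=o$ gives $y=0$, and then $\varphi\circ e=0$. The vectors $e(x)$ span $\widetilde V$, since a function killed by all of them is constant. Hence $\varphi=0$.
\end{proof}

\begin{remark}
The eigenvalues of $\Fr_v$ on $\widetilde V$ are nonempty products of its eigenvalues on $V$. So $\widetilde T$ again satisfies Assumption~I if, for example, $V$ is a successive extension of pure representations of negative weights. We do not need this property.
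\end{remark}

\section{The support problem for $l$-adic representations}

\begin{theorem}\label{main}
Let $T$ and $T'$ satisfy Assumption~I, and let $P\in H^1(T)$, $Q\in H^1(T')$ and $n=n_P$. The following are equivalent.
\begin{enumerate}
\item $P$ dominates $Q$.
\item There is a finite extension $F'/F$ such that, for each $m$, the implication \eqref{imp} holds for almost all $v$ that split completely in $F'$.
\item There is an equivariant polynomial map $f\colon X_P\to V'$ with $\|f(x)\|\le\|x\|$ for all $x\in X_P$.
\item $nQ=\varphi(\widetilde P)$ for some $\varphi\in\Hom_{G_S}(\widetilde T,T')$.
\item $\ord r_v(Q)$ divides $\ord r_v(P)$ for every $v\notin S$.
\end{enumerate}
The homomorphism $\varphi$ in \textup{(4)} is unique.
\end{theorem}

\begin{proof}
Clearly (5) implies (1), and (1) implies (2).

Assume (2), and let $(x,y)\in X_{(P,Q)}$. Apply Lemma~\ref{cheb} to $(P,Q)$ and the neighbourhood $(x,y)+(T\oplus T')$. By \eqref{order} we obtain a set of primes $v$ of positive density, split completely in $F'$, with
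\[
\ord r_v(P)=\|x\|,\qquad \ord r_v(Q)=\|y\| .
\]
Taking $m=\|x\|$ in (2), we find $\|y\|\le\|x\|$. In particular the fibres of $X_{(P,Q)}\to X_P$ are bounded, and Proposition~\ref{dich} gives (3).

By Proposition~\ref{hullprop}(2), (3) implies (4). If (4) holds, then $n\,r_v(Q)$ is killed by $\ord r_v(\widetilde P)=\ord r_v(P)/n$, which gives (5). The uniqueness is Proposition~\ref{hullprop}(4).
\end{proof}

\begin{corollary}
Under the same assumptions, $\ord r_v(P)=\ord r_v(Q)$ for almost all $v$ if and only if $n_P=n_Q$ and the hulls of $P$ and $Q$ are isomorphic.
\end{corollary}

\begin{proof}
Suppose that the orders agree. The proof above, applied in both directions, shows that $X_{(P,Q)}$ is the graph of an equivariant bijection $X_P\to X_Q$. This bijection preserves $\|\cdot\|$, and both it and its inverse are polynomial. It therefore identifies all the data in \eqref{nP} and Definition~\ref{hull}. The converse follows from Proposition~\ref{hullprop}(3).
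\end{proof}

\begin{theorem}\label{linear}
Let $T$ and $T'$ satisfy Assumption~I, and let $V$ be unmixed. Then $n=n_P$ is the least positive integer with $nP\in H^1(T_P)$, and the hull of $P$ is $(T_P,nP)$. Hence $P$ dominates $Q$ if and only if $nQ=\varphi(nP)$ for some $\varphi\in\Hom_{G_S}(T_P,T')$, and this $\varphi$ is unique.

If $V'$ is also unmixed, then $P$ dominates $Q$ as soon as \eqref{imp} holds for $m=n$ and almost all $v$.
\end{theorem}

\begin{proof}
By Proposition~\ref{flat} we have $X_P=o+V_P$. Since $\|o\|=n$ is minimal, the ultrametric inequality gives
\begin{equation}\label{norm}
\|o+u\|=\max(n,|u|)\qquad(u\in V_P).
\end{equation}
A polynomial function in $L$ therefore has degree at most one. Write it as $h(o+u)=a+\lambda(u)$ with $\lambda$ linear. By \eqref{norm} and scaling, $h\in L$ if and only if $|a|\le n$ and $\lambda(T_P)\subset\Z_l$. Thus $\widetilde T=T_P$ and $e(x)=x-o$. It follows that
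\[
\tilde c(\sigma)=n\,c(\sigma)+(\sigma-1)\,no,\qquad no\in T,
\]
so that $\widetilde P=nP$.

If $mP\in H^1(T_P)$ with $m\ge1$, there is $t\in T$ with $m\,c(\sigma)+(\sigma-1)t\in T_P$ for all $\sigma$. The coset $t/m+V_P$ is then stable, so it equals $X_P$ by Lemma~\ref{carrier}. Hence $n$ divides $\|t/m\|$, which divides $m$. The criterion for domination now follows from Theorem~\ref{main}.

Finally let $V'$ be unmixed, and assume \eqref{imp} for $m=n$. By Lemma~\ref{cheb}, a point $(x,y)\in X_{(P,Q)}$ with $\|x\|=n$ has $\|y\|\le n$. So the fibre over $o$ is bounded, and $X_{(P,Q)}$ is the graph of a map $f$ by Proposition~\ref{dich}. By Proposition~\ref{flat}, applied to $V\oplus V'$, this graph is an affine subspace. Thus $f(o+u)=f(o)+\varphi(u)$ with $\varphi$ linear. By \eqref{norm}, $f$ maps $o+n^{-1}T_P$ into $n^{-1}T'$. Therefore $\|f(o)\|\le n$ and $\varphi(T_P)\subset T'$, and so
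\[
\|f(o+u)\|\le\max(n,|u|)=\|o+u\| .
\]
This is condition (3) of Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{support}
Let $V$ and $V'$ be unmixed and satisfy Assumption~I. Suppose that $V_P=V$. Then $\Supp(P)\subset\Supp(Q)$ up to density zero if and only if $Q=\varphi(P)$ for some $\varphi\in\Hom_{G_S}(T,T')$. If also $V'_Q=V'$, then the supports agree up to density zero if and only if $\varphi$ exists and is an isomorphism.
\end{corollary}

\begin{proof}
Here $T_P=T$ and $n=1$, so the first claim is Theorem~\ref{linear}. If the supports agree, we get homomorphisms in both directions. Their composites fix $P$ and $Q$ respectively, so they are the identity maps by uniqueness.
\end{proof}

For mixed representations, information about a single $m$ still has a strong consequence.

\begin{corollary}
Let $T$ and $T'$ satisfy Assumption~I. Then one of the following holds.
\begin{enumerate}
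\item For every value $m$ of $\ord r_v(P)$ and every bound $b$, there is a set of primes of positive density with $\ord r_v(P)=m$ and $\ord r_v(Q)>b$.
\item There are constants $C$ and $k$ with $\ord r_v(Q)\le C(\ord r_v(P))^k$ for all $v\notin S$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the two cases of Proposition~\ref{dich}. In the first use Lemma~\ref{cheb}. In the second use \eqref{order}, and take for $k$ the degree of polynomials defining $f$.
\end{proof}

We now drop Assumption~I.

\begin{theorem}\label{semisimple}
Let $V$ and $V'$ be semisimple. Suppose that for almost all $v$ the order of $r_v(P)$ is finite and divisible by the order of $r_v(Q)$. Then $Q=\varphi(P)$ in $H^1(V')$ for some $\varphi\in\Hom_{G_S}(V,V')$.
\end{theorem}

\begin{proof}
Decompose $V$ and $V'$ into irreducible summands. Let $V_1$ be the sum of those summands $W$ of $V$ for which the component of $P$ in $H^1(W)$ is nonzero, and let $V_2$ be the sum of the others. Define $V'_1$ in the same way from $Q$. We first show that some element is regular on $V_1\oplus V'_1$.

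Let $W$ be one of the summands of $V_1$ or $V_1'$. Let $G_W\subset\Aff(W)$ be the Zariski closure of the image of $G_S$, and let $H\subset\GL(W)$ be its linear part, which is reductive. The translations in $G_W$ form a subrepresentation of $W$. If it were zero, then $G_W\cong H$ would fix a point, and the class in $H^1(W)$ would vanish. So $G_W=W\rtimes H$.

Both reductions have finite order for almost all $v$. By Lemma~\ref{fix} and the Chebotarev theorem, the elements having a fixed point are Zariski dense in $G_W$, and hence in $W\rtimes H^\circ$. They form a constructible set whose fibre over $h\in H^\circ$ is $(1-h)W$. By counting dimensions, $\det(1-h)$ is not identically zero on $H^\circ$.

The identity component of the Zariski closure of the image of $G_S$ in $\GL(V_1\oplus V_1')$ is irreducible and maps onto each of these groups $H^\circ$. So $\det(1-h)$ is not identically zero on it. Every open subgroup of $G_S$ therefore contains an element $\sigma$ without the eigenvalue $1$ on $V_1\oplus V'_1$. Choose such a $\sigma$ that acts trivially modulo $l^2$ on a stable lattice. Its eigenvalues are congruent to $1$ modulo $l^2$ and differ from $1$, so they are not roots of unity. Thus $\sigma$ is regular.

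Let $P_1,Q_1$ be the components of $P,Q$ in $V_1,V_1'$. Fix $x\in X_{P_1}$ and a point $x_2\in V_2$ fixed by all of $G_S$, and put $m=\|x+x_2\|$. Let $(x,y)\in X_{(P_1,Q_1)}$. By Lemma~\ref{cheb} there is a prime $v$ satisfying the hypothesis such that $\Fr_v$ is regular on $V_1\oplus V_1'$, with fixed point $(x',y')$, where $x'-x\in T$ and $y'-y\in T'$. Then $\Fr_v$ fixes $x'+x_2$. So $m$ kills $r_v(P)$, and hence $r_v(Q)$. By Lemma~\ref{fix}, $\Fr_v$ has a fixed point in $m^{-1}T'$, and the projection of this point to $V_1'$ must be $y'$. Hence $y$ lies in a bounded set depending only on $x$.

By Propositions~\ref{dich} and~\ref{flat}, $X_{(P_1,Q_1)}$ is a graph and is a coset of a subrepresentation $U\subset V_1\oplus V_1'$. So $U$ is the graph of a homomorphism defined on a subrepresentation of $V_1$. By semisimplicity it extends to a homomorphism $\varphi\colon V\to V'$. The map $(x,y)\mapsto y-\varphi(x)$ kills $U$, so $Q_1=\varphi(P_1)$ by Lemma~\ref{carrier}. Since $P=P_1$ in $H^1(V)$ and $Q=Q_1$ in $H^1(V')$, this is the assertion.
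\end{proof}

\begin{remark}\label{sharp}
The following examples show that the hypotheses cannot simply be omitted. In (a) and (c), $F=\Q$ and $\alpha\colon G_S\to\Z_l$ is a surjection cutting out the cyclotomic $\Z_l$-extension.

(a) Let $T=\Z_l$ and $P=\alpha$. Every $r_v(P)$ has infinite order, so \eqref{imp} holds for all $Q$. Thus the orders must be assumed finite in Theorem~\ref{semisimple}.

(b) Let $F$ be imaginary quadratic and let $\beta\colon G_S\to\Z_l^2$ be a surjective homomorphism. Let $G_S$ act on $T'=\Z_l^2\oplus\mathfrak{sl}_2(\Z_l)$ by $\sigma(a,b)=(a+b\beta(\sigma),b)$. Let $Q$ be the class of the cocycle $\sigma\mapsto(\beta(\sigma),0)$. Every vector of $\Z_l^2$ is fixed by some integral matrix of trace zero, so $r_v(Q)=0$ for all $v\notin S$. No nonzero scalar matrix has trace zero, so $Q$ is not torsion. Thus the zero class dominates $Q$. Hence Theorem~\ref{main} fails without Assumption~I, and Theorem~\ref{semisimple} fails without semisimplicity. This use of matrices of trace zero is taken from Jossen and Perucca \cite{JP}.

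(c) Let $2\in S$, and let $G_S$ act on $T=\Z_l^2$ by $\sigma(a,b)=\chi(\sigma)(a+\alpha(\sigma)b,b)$. This representation is pure of weight $-2$. Let $Q\in H^1(\Z_l(1))$ be the Kummer class of $2$, and let $P$ be its image under $a\mapsto(a,0)$. The reductions of $P$ and $Q$ have equal orders, but every homomorphism $V\to\Q_l(1)$ kills $P$. So the map $\varphi$ of Theorem~\ref{linear} need not extend from $V_P$ to $V$.
\end{remark}

\section{Applications}

\subsection*{Mordell--Weil modules}
Let $R$ be a ring acting on $T$ by Galois endomorphisms. Let $B$ be a left $R$-module with an injective $R\otimes\Z_l$-linear map $B\otimes\Z_l\to H^1(T)$. Write $\hat P$ for the image of $P\in B$.

\begin{corollary}\label{MW}
Let $V$ be semisimple and satisfy Assumption~I, and suppose that $R\otimes\Q_l\to\End_{G_S}(V)$ is surjective. If $P,Q\in B$ and $\hat P$ dominates $\hat Q$, then
\[
aQ=fP\qquad\text{for some }a\in\Z\setminus\{0\},\ f\in R,
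\]
and the power of $l$ in $a$ can be bounded in terms of $T$ and $R$ only.

Suppose in addition that $V_{\hat P}=V$ and that $R\otimes\Z_l\to\End_{G_S}(T)$ is surjective. Then \eqref{imp} is needed only for $m=1$, and $a$ can be taken prime to $l$.
\end{corollary}

\begin{proof}
The $\Z_l$-span of the image of $G_S$ is an order in a semisimple algebra. It lies in a maximal order $\Lambda$, over which all lattices are projective \cite[(10.4), (21.4)]{R}. Choose a power $c_1$ of $l$ with $c_1\Lambda T\subset T$. For each subrepresentation $U$, the lattice $\Lambda T\cap U$ is a direct summand of $\Lambda T$ over $\Lambda$. So there is a Galois projector $\pi_U\colon V\to U$ with $c_1\pi_U(T)\subset T\cap U$. Choose also a power $c_2$ of $l$ that kills the cokernel of $R\otimes\Z_l\to\End_{G_S}(T)$.

By Theorem~\ref{linear} we have $n\hat Q=\varphi(n\hat P)$. Here $n$ divides the order of $H^1(g_v;T)$ for any fixed $v\notin S$. Composing $\varphi$ with $c_1\pi_U$ for $U=V_{\hat P}$, we find that $c_1c_2n\hat Q\in(R\otimes\Z_l)\hat P$. Hence $c_1c_2nQ$ vanishes in $(B/RP)\otimes\Z_l$. As $\Z_l$ is flat over $\Z$, its image in $B/RP$ has finite order prime to $l$. This proves the first part.

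In the second part, Corollary~\ref{support} gives $\hat Q\in(R\otimes\Z_l)\hat P$ directly, and we conclude in the same way.
\end{proof}

\begin{remark}\label{recover}
In the setting of \cite[Th.~5.1]{BGK}, take $R=\cO_E$ and any one of the primes $l$ considered there. If $P$ is nontorsion, then $\cO_EP\cong\cO_E$. So every component of $\hat P$ in Example~\ref{assII} is nontorsion, and $V_{\hat P}=V$. The second part of Corollary~\ref{MW} gives $aQ=fP$ with $l\nmid a$. If $Q$ is nontorsion, then $f\ne0$, and multiplication by $N_{E/\Q}(f)/f$ produces a relation of the form stated in \cite{BGK}.

For an abelian variety and $R$ its ring of $F$-endomorphisms, the hypotheses of the first part hold by Faltings \cite{F}. We then recover Larsen's theorem in the $l$-adic form of \cite{Pe1}.
\end{remark}

\subsection*{Algebraic cycles}
Let $z$ be a cycle of codimension $j$ on a smooth projective variety $Y/F$, whose class in $H^{2j}_{et}(\overline Y;\Z_l(j))$ vanishes. For $S$ large enough it has an Abel--Jacobi class $\AJ(z)\in H^1(T)$, where $T=H^{2j-1}_{et}(\overline Y;\Z_l(j))/\mathrm{tors}$; see \cite[\S9]{Ja}. Its reduction at $v$ is the Abel--Jacobi class of the specialized cycle. Such classes are covered by the next statement.

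\begin{corollary}\label{cycles}
Let $Y$ and $Y'$ be smooth projective varieties over $F$ with good reduction outside $S$. Let
\[
T=H^i_{et}(\overline Y;\Z_l(j))/\mathrm{tors},\qquad T'=H^{i'}_{et}(\overline{Y'};\Z_l(j'))/\mathrm{tors},
\]
with $i\ne2j$ and $i'\ne2j'$. For $P\in H^1(T)$, $Q\in H^1(T')$ and $n=n_P$ the following are equivalent:
\begin{enumerate}
\item $n\,r_v(P)=0$ implies $n\,r_v(Q)=0$ for almost all $v$;
\item $\ord r_v(Q)$ divides $\ord r_v(P)$ for all $v\notin S$;
\item $nQ=\varphi(nP)$ for some $\varphi\in\Hom_{G_S}(T_P,T')$.
\end{enumerate}
If $V_P=V$ and $V'_Q=V'$, then $\Supp(P)$ and $\Supp(Q)$ agree up to density zero if and only if $(T,P)\cong(T',Q)$.
\end{corollary}

\begin{proof}
Combine Example~\ref{geom} with Theorems~\ref{main} and~\ref{linear} and Corollary~\ref{support}.
\end{proof}

Here is a case in which the conclusion is geometric. Let $C/F$ be a smooth projective curve of genus $g\ge3$ with a rational point, and let $J$ be its Jacobian. The Ceresa cycle $C-[-1]_*C$ on $J$ has an Abel--Jacobi class with coefficients in $(\bigwedge^3T_lJ)(-1)$. Let $\nu(C)$ be its image in $H^1(T)$, where $T$ is the torsion-free quotient by the wedge product of $T_lJ$ with the polarization.

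\begin{corollary}
Let $C$ and $C'$ be two such curves of genus $g$. Suppose that the images of Galois are Zariski dense in $\GSp(V_lJ)$ and $\GSp(V_lJ')$, and that $\nu(C)$ and $\nu(C')$ are nontorsion. If their supports agree up to density zero, then $J$ and $J'$ are isogenous over $F$.
\end{corollary}

\begin{proof}
The space $V$ is the third fundamental representation of $\Sp_{2g}$, and a scalar $t\in\GSp_{2g}$ acts on it as $t^3t^{-2}=t$. So $V$ is an irreducible and faithful representation of $\GSp_{2g}$, and the same holds for $V'$. Both are pure of weight $-1$. Corollary~\ref{support} gives $V\cong V'$.

Comparing Zariski closures, we obtain an isomorphism $\GSp(V_lJ)\to\GSp(V_lJ')$ which is the identity on scalars and is compatible with the Galois representations. Over $\overline{\Q}_l$ it is induced by a linear isomorphism, since $\Sp_{2g}$ has no outer automorphisms. Hence $V_lJ$ and $V_lJ'$ are isomorphic over $\overline{\Q}_l$, and so over $\Q_l$. By Faltings \cite{F}, $J$ and $J'$ are isogenous over $F$.
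\end{proof}

\subsection*{The cyclotomic character}
We return to the classes $P_q$ of Example~\ref{quad}. The Kummer classes of $2$ and $3$ are linearly independent over $\Q_l$, so $X_K=\Q_l^2$ by Proposition~\ref{flat}. Say that $P_{q'}$ \emph{depends linearly} on $P_q$ if it is the image of $P_q$ under a Galois homomorphism $(V_q)_{P_q}\to V_{q'}$, where $V_q=T_q\otimes\Q_l$.

\begin{proposition}\label{counter}
\leavevmode
\begin{enumerate}
\item Let $q=(x_1^2,x_2^2)$ and $q'=(x_1^2,(x_1+x_2)^2)$. For every $l$ and every $v\notin S$, the reductions of $P_q$ and $P_{q'}$ have the same order. Neither class depends linearly on the other. Their common hull has rank $5$, whereas $T_q$ and $T_{q'}$ have rank $4$.
\item Let $q=(x_1^2+x_2^2)$ and $q'=(x_1^2)$. If $l\equiv3\pmod4$, then $P_q$ dominates $P_{q'}$, although $P_{q'}$ does not depend linearly on $P_q$. If $l\equiv1\pmod4$, then $P_q$ dominates no nonzero multiple of $P_{q'}$.
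\end{enumerate}
\end{proposition}

\begin{proof}
In each case the differences of the points $\theta_q(x)$ span $V_q$, and likewise for $q'$. A linear dependence of $P_{q'}$ on $P_q$ would give an equivariant affine map $V_q\to V_{q'}$. Comparing fixed points, we see that this map takes $\theta_q(x)$ to $\theta_{q'}(x)$ for all $x\in\Q_l^2$. Each form in $q'$ would then be a linear combination of the forms in $q$. This is false in (2), and it is false in both directions in (1).

In (1) we have $\|\theta_q(x)\|=\|x\|^2=\|\theta_{q'}(x)\|$, so the orders agree by \eqref{quadorder}. The module $L$ of Definition~\ref{hull} consists of the polynomials $h$ in $x_1,x_2$ with $|h(x)|\le\|x\|^2$. It spans the polynomials of degree at most two, so the hull has rank $5$.

In (2), if $l\equiv3\pmod4$, then $|x_1^2+x_2^2|=|x|^2$. Hence $\|\theta_{q'}(x)\|\le\|x\|^2=\|\theta_q(x)\|$. If $l\equiv1\pmod4$, then on a line $x_2=\sqrt{-1}\,x_1$ we have $\|\theta_q(x)\|=\|x\|$ and $\|\theta_{q'}(x)\|=\|x\|^2$. The ratio is unbounded, and Lemma~\ref{cheb} finishes the proof.
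\end{proof}

Part (2) shows that, within one compatible system, the support condition can hold for half of the primes $l$ and fail for the other half. The quadratic growth of orders in these examples resembles that of Ribet's deficient points on semi-abelian varieties \cite{JR,BE}.

\end{document}
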